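\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}\usepackage{lmodern,microtype,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\Omega}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\renewcommand{\imath}{\mathrm{i}}

\title{Linearising the quantum Levi-Civita equations on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Majid's theorem that a finite tree carries a
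positive ratio metric with a $*$-preserving quantum Levi-Civita
connection if and only if it is a Dynkin graph of type
$A,D,E,\widetilde D$ or $\widetilde E$. One substitution turns the
equations for the connection into a linear system on the edges and a
single quadratic equation. At a branching vertex the latter reads
$(2+\lambda)b^2=(2-\lambda)t^2$, where $\lambda$ is the Perron
eigenvalue, $t\ne0$ is known and $b$ is a real unknown. This gives the
bound $\lambda\le2$, the conjugate pair of connections in types $D,E$
and the unique real connection in the affine types. In type $A$ the
quadratic equation describes a circle. The argument also yields an
existence criterion for metrics with negative ratios.
\end{abstract}

\maketitle

\section{Introduction}

In quantum Riemannian geometry \cite{BegMa,Ma:gra}, the arrows of a
graph are a basis of one-forms, and a metric gives each arrow $x\to y$
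a nonzero real weight $g_{xy}$. The equations for a $*$-preserving
quantum Levi-Civita connection (QLC) are nonlinear and often have no
solution. They were solved for paths by Argota-Quiroz and Majid
\cite{ArgMa:dis} and for stars by Beggs and Majid \cite{BegMa:gra}.

Majid \cite{Ma:tre} recently treated all finite trees under the
\emph{positive ratio} condition $g_{xy}/g_{yx}>0$. He showed that such
a metric with a QLC exists exactly when the Perron eigenvalue $\lambda$
of the tree is at most $2$, that is, on the trees of finite or affine
Dynkin type. The Perron eigenvector fixes the ratios $g_{xy}/g_{yx}$
and the metric is otherwise free. There are two conjugate QLCs in types
$D,E$, one real QLC in types $\widetilde D,\widetilde E$, and a
distinguished conjugate pair in type $A$ inside the circle of QLCs
found in \cite{ArgMa:dis}.

His proof, the only one known to us, starts from local equations due to
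\cite{BegMa:gra} and has several stages. It obtains a phase at each
branching vertex and then the eigenvector condition
\cite[Lemmas 2.1(ii), 3.4]{Ma:tre}. For trees with at most one
branching vertex it builds the connection by a nonlinear recursion
along the arms, carrying a modulus identity through the induction
\cite[Theorem 3.6]{Ma:tre}. A second propagation argument counts the
solutions, and the graphs $\widetilde D_n$, $n\ge5$, and $A_2$ have
their own constructions
\cite[Corollary 3.7, Proposition 3.11, Corollary 3.14]{Ma:tre}.

We replace these stages by one change of variables,
Proposition~\ref{prop:linear}, which applies to every tree. Write
$g_{xy}/g_{yx}=v_y/v_x$. A QLC then becomes a real number $b$ together
with real numbers $t_e$ on the edges such that
\[
 t_e+t_{e'}=v_x\quad\text{whenever distinct edges $e,e'$ meet at $x$},
\]
subject to one quadratic equation for the whole tree. The eigenvector
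condition on $v$ comes out of the same substitution. Since
$t_e=v_x/2$ at a branching vertex, the obstruction, the construction
and the count all reduce to taking a square root. This proves the whole
classification in Theorem~\ref{thm:main}, including the circle in type
$A$. Two further consequences are a closed formula for the connections
in Section~\ref{sec:expl} and, in Corollary~\ref{cor:signed}, a
criterion for metrics of arbitrary signs. The latter extends
\cite[Theorem 3.6]{Ma:tre} to any number of branching vertices.

The substitution is the classical one for a Riccati recurrence:
subtract a particular solution and invert. Bochniak, Sitarz and Zalecki
used this device for connections on polygons \cite[Section 5.1]{BSZ},
and their variable $Y_g$ plays the role of our $1+u_{xy}$. Our
contribution is that, once normalised by $v$, it linearises the
equations at vertices of every degree simultaneously and leaves only
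one nonlinear condition. The function $v$ is taken from \cite{Ma:tre}.

Section~\ref{sec:pre} derives the known local equations from the
definitions, and we also include the standard proof of Smith's list of
trees with $\lambda\le2$. The only result assumed in the proof of
Theorem~\ref{thm:main} is therefore the Perron--Frobenius theorem.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $G$ is a finite tree with at least two vertices and $N(x)$
is the set of neighbours of $x$. A vertex is \emph{branching} if it has
at least three neighbours. We use the Perron--Frobenius theorem in the
following form \cite[Sections 2.2, 3.1]{BroHae}. The largest adjacency
eigenvalue of a finite connected graph, its \emph{Perron eigenvalue},
has a positive eigenvector; every positive eigenvector is a multiple of
this one; and a proper connected subgraph has strictly smaller Perron
eigenvalue.

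Our geometric conventions are those of \cite{Ma:tre}. Let $A$ be the
algebra of complex functions on the vertices; all tensor products are
over $A$. Each edge gives two arrows, and the bimodule $\Om^1$ has a
basis element $\omega_{xy}$ for each arrow $x\to y$. We have
\[
 f\omega_{xy}f'=f(x)f'(y)\omega_{xy},\qquad
 \theta=\sum_{x\to y}\omega_{xy},\qquad
 \extd f=\theta f-f\theta,\qquad \omega_{xy}^*=-\omega_{yx}.
\]
Tensor powers of $\Om^1$ have bases of walks, such as
$\omega_{xyz}=\omega_{xy}\ten\omega_{yz}$, and a linear map between
them is a bimodule map exactly when it preserves both endpoints. The
antilinear map $\dagger(\xi\ten\eta)=\eta^*\ten\xi^*$ sends
$\omega_{xyz}$ to $\omega_{zyx}$. The exterior algebra is $\Om_{\min}$.
On a tree this means that the kernel of
$\wedge:\Om^1\ten\Om^1\to\Om^2$ is spanned by
\[
 P_x=\sum_{y\in N(x)}\omega_{xyx}\qquad\text{and}\qquad
 \omega_{zxy}\quad(z\ne y),
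\]
and $\extd\omega=\theta\wedge\omega+\omega\wedge\theta$ on one-forms.

A \emph{bimodule connection} is a linear map
$\nabla:\Om^1\to\Om^1\ten\Om^1$ with
\[
 \nabla(f\omega)=\extd f\ten\omega+f\nabla\omega,\qquad
 \nabla(\omega f)=(\nabla\omega)f+\sigma(\omega\ten\extd f)
\]
for a bimodule endomorphism $\sigma$ of $\Om^1\ten\Om^1$, which is then
determined by $\nabla$. A \emph{metric} is
$g=\sum_{x\to y}g_{xy}\omega_{xyx}$ with all
$g_{xy}\in\R\setminus\{0\}$. By a \emph{QLC} we always mean a bimodule
connection that is torsion-free, $*$-preserving and metric compatible:
\begin{equation}\label{eq:qlc}
 \wedge\nabla=\extd,\qquad
 \nabla(\omega^*)=\sigma{\dagger}\nabla\omega,\qquad
 \bigl(\nabla\ten\id+(\sigma\ten\id)(\id\ten\nabla)\bigr)g=0.
\end{equation}

As $G$ has no cycles, a metric determines a nowhere zero real function
$v$ on the vertices, up to scale, and hence numbers $\lambda_x$, by
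\begin{equation}\label{eq:v}
 \frac{g_{xy}}{g_{yx}}=\frac{v_y}{v_x},\qquad
 \sum_{y\in N(x)}v_y=\lambda_xv_x.
\end{equation}
For a positive ratio metric we take $v>0$, and then all $\lambda_x>0$.

The next lemma is a rescaled form of \cite[Lemma 2.1(iii)]{Ma:tre}. As
in \cite[Section 3]{BegMa:gra}, the idea is to use the $*$-condition to
make metric compatibility linear over $\R$.

\begin{lemma}[Local equations]\label{lem:local}
The QLCs of a metric $g$ are in bijection with the families of complex
numbers $u_{xy}$, one for each arrow, such that
\begin{align}
 v_x(1+u_{yx})&=v_y(1+\bar u_{xy}),\label{eq:u1}\\
 \bar u_{xy}u_{xz}&=1\qquad(y,z\in N(x),\ y\ne z),\label{eq:u2}\\
 v_y(|u_{xy}|^2-1)&=v_x(u_{xy}+\bar u_{xy}-\lambda_x).\label{eq:u3}
\end{align}
The connection is $\nabla\omega=\theta\ten\omega-\sigma(\omega\ten\theta)$,
where
\begin{equation}\label{eq:sigma}
 \sigma(\omega_{xyx})=-\omega_{xyx}+\frac{v_y}{v_x}u_{xy}P_x,\qquad
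 \sigma(\omega_{zxy})=\frac{g_{xy}}{g_{xz}}\bar u_{xy}\,\omega_{zxy}
 \quad(z\ne y).
\end{equation}
\end{lemma}

\begin{proof}
For any bimodule map $\sigma$, the stated formula for $\nabla$ obeys
both Leibniz rules, as in \cite{Ma:gra}. Another connection with the
same $\sigma$ differs from it by a bimodule map
$\Om^1\to\Om^1\ten\Om^1$, which is zero because $G$ has no triangles.
Insert the formula in \eqref{eq:qlc}, using $\theta^*=-\theta$ and the
fact that the tensors $\omega\ten\theta$ generate $\Om^1\ten\Om^1$ as a
right module. With $\sigma'={\dagger}\sigma{\dagger}$, the three
conditions become
\begin{equation}\label{eq:three}
 \wedge(\sigma+\id)=0,\qquad \sigma\sigma'=\id,\qquad
 (\sigma\ten\id)(\id\ten\sigma)(g\ten\theta)=\theta\ten g.
\end{equation}
The first says that
\[
 \sigma(\omega_{xyx})=-\omega_{xyx}+r_{xy}P_x,\qquad
 \sigma(\omega_{zxy})=s_{zxy}\omega_{zxy}\quad(z\ne y)
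\]
for some scalars $r_{xy},s_{zxy}$. The map $\sigma'$ has the same form
with scalars $\bar r_{xy},\bar s_{yxz}$, so the second says that
\begin{equation}\label{eq:star}
 s_{zxy}\bar s_{yxz}=1,\qquad
 \bar r_{xy}\sum_{z\in N(x)}r_{xz}=r_{xy}+\bar r_{xy}.
\end{equation}
Given $\sigma^{-1}=\sigma'$, the third is
$(\id\ten\sigma)(g\ten\theta)=(\sigma'\ten\id)(\theta\ten g)$. All
walks occurring here have adjacent endpoints, and the part from $x$ to
$y$ is
\[
 \sum_{z\in N(x)}g_{xz}\,\omega_{xz}\ten\sigma(\omega_{zxy})
 =\sum_{w\in N(y)}g_{yw}\,\sigma'(\omega_{xyw})\ten\omega_{wy}.
\]
The coefficients of $\omega_{xzxy}$ for $z\ne y$ and of $\omega_{xyxy}$
give
\begin{equation}\label{eq:met}
 g_{xz}s_{zxy}=g_{yx}\bar r_{xy},\qquad
 g_{xy}(r_{yx}-1)=g_{yx}(\bar r_{xy}-1).
\end{equation}
The remaining walks $\omega_{xywy}$, $w\ne x$, give the conjugate of
the first equation for the arrow $y\to x$.

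Now put $r_{xy}=(v_y/v_x)u_{xy}$. Then \eqref{eq:met} amounts to the
value of $s_{zxy}$ in \eqref{eq:sigma} together with \eqref{eq:u1}. The
first of \eqref{eq:star} becomes \eqref{eq:u2}. The second becomes
$\sum_{z\in N(x)}v_z\bar u_{xy}u_{xz}=v_x(u_{xy}+\bar u_{xy})$. By
\eqref{eq:u2} its left side is $\lambda_xv_x+v_y(|u_{xy}|^2-1)$, so it
is \eqref{eq:u3}.
\end{proof}

\section{Quantum Levi-Civita connections on trees}\label{sec:tree}

We first linearise the local equations and deduce the classification.
We then write the solutions explicitly and remove the positive ratio
assumption.

\subsection{Reduction to a linear system}

Fix signs $\eps_x=\pm1$ that are opposite at adjacent vertices. A
\emph{splitting} of $v$ is a real function $t$ on the undirected edges
such that
\begin{equation}\label{eq:split}
 t_{xy}+t_{xz}=v_x\qquad(y,z\in N(x),\ y\ne z).
\end{equation}
There is no condition at a leaf. At a vertex of degree two, either
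value determines the other. At a branching vertex $x$, the condition is
that $t_{xy}=v_x/2$ for all $y\in N(x)$.

\begin{proposition}[Linearisation]\label{prop:linear}
A positive ratio metric has a QLC only if $\lambda_x$ is a constant
$\lambda$, so that $v$ is the Perron eigenvector. In that case the
formula
\begin{equation}\label{eq:sub}
 1+u_{xy}=\frac{v_x}{t_{xy}+\imath\eps_xb}
\end{equation}
identifies its QLCs with the pairs $(t,b)$, where $t$ is a splitting of
$v$, $b\in\R$, and
\begin{equation}\label{eq:quad}
 (2+\lambda)b^2=(2-\lambda)t_{xy}^2-(2t_{xy}-v_x)(2t_{xy}-v_y)
\end{equation}
holds on one edge $xy$, which may be chosen freely.
\end{proposition}

\begin{proof}
If $u_{xy}=-1$ then \eqref{eq:u3} gives $\lambda_x=-2$, which is
impossible. We can therefore write $u_{xy}=v_x/k_{xy}-1$ with
$k_{xy}\ne0$. On clearing denominators, \eqref{eq:u1}--\eqref{eq:u3}
become, in order,
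\begin{gather}
 k_{yx}=\bar k_{xy},\qquad
 \bar k_{xy}+k_{xz}=v_x\quad(y\ne z),\label{eq:k12}\\
 (2+\lambda_x)|k_{xy}|^2=2(v_x+v_y)\operatorname{Re}k_{xy}-v_xv_y.
 \label{eq:k3}
\end{gather}
The restriction $k_{xy}\ne0$ can be dropped, as \eqref{eq:k3} implies
it. Exchanging $x$ and $y$ in \eqref{eq:k3} changes nothing except
$\lambda_x$. Hence $\lambda_x=\lambda_y$ on every edge, which proves
the first assertion.

By \eqref{eq:k12}, the imaginary part of $k_{xy}$ depends only on $x$
and changes sign across each edge. So \eqref{eq:k12} says exactly that
$k_{xy}=t_{xy}+\imath\eps_xb$ for a splitting $t$ and a real number
$b$. Equation \eqref{eq:k3} is then \eqref{eq:quad}.

It remains to see that, for any splitting, the right side $R_{xy}$ of
\eqref{eq:quad} is the same on all edges. For distinct edges $xy,xz$ we
have $2t_{xy}-v_x=t_{xy}-t_{xz}=v_x-2t_{xz}$, whence
\[
 R_{xy}-R_{xz}=(t_{xy}-t_{xz})(v_y+v_z-\lambda v_x).
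\]
The first factor vanishes if $x$ is branching, and the second vanishes
if $x$ has degree two.
\end{proof}

Replacing $b$ by $-b$ conjugates the coefficients of the connection in
the arrow basis. In particular, they are real exactly when $b=0$.

\subsection{The classification for positive ratio metrics}

Let $T(l,m,n)$ be the tree made of three arms of $l\le m\le n$ edges
with a common endpoint. The \emph{finite types} are the paths $A_n$
with $n\ge2$ vertices, $D_n=T(1,1,n-3)$ for $n\ge4$, and
$E_n=T(1,2,n-4)$ for $n=6,7,8$. The \emph{affine types} are
\[
 \widetilde E_6=T(2,2,2),\qquad \widetilde E_7=T(1,3,3),\qquad
 \widetilde E_8=T(1,2,5)
\]
and $\widetilde D_n$ for $n\ge4$, which is a path of $n-4$ edges with
two leaves added at each end. Thus $\widetilde D_4$ is the four-star.
We recall the following result with its standard proof.

\begin{lemma}[Smith \cite{Smi}]\label{lem:smith}
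The Perron eigenvalue is less than $2$ for the finite types, equal to
$2$ for the affine types, and greater than $2$ for all other trees $G$.
\end{lemma}

\begin{proof}
Each affine type has a positive eigenvector of eigenvalue $2$. On
$\widetilde D_n$ take $1$ at the leaves and $2$ elsewhere. On
$\widetilde E_n$ take $1-j/(\ell+1)$ at distance $j$ from the centre on
an arm of length $\ell$. Each finite type is a proper subgraph of
$\widetilde E_8$ or of some $\widetilde D_n$. By Perron--Frobenius it
now suffices to show that a tree containing no affine type is of finite
type. Containing no $\widetilde D_n$, it is a path or some $T(l,m,n)$.
The absence of $\widetilde E_6,\widetilde E_7,\widetilde E_8$ gives in
turn $l=1$, $m\le2$, and $n\le4$ if $m=2$.
\end{proof}

\begin{theorem}[Majid \cite{Ma:tre}; type $A$ in \cite{ArgMa:dis}]
\label{thm:main}
A finite tree with at least two vertices has a positive ratio metric
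with a QLC if and only if its Perron eigenvalue $\lambda$ is at most
$2$, that is, if and only if it is one of
\[
 A_n,\ D_n,\ E_6,\ E_7,\ E_8,\qquad
 \widetilde D_n,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8.
\]
On these trees, the positive ratio metrics with a QLC are those with
$g_{yx}=(v_x/v_y)g_{xy}$ for the Perron eigenvector $v$, so one nonzero
real coefficient on each edge is free. The QLCs of each such metric
consist of
\begin{enumerate}
\item[(i)] a circle of connections in type $A$;
\item[(ii)] exactly two, complex conjugate to each other, in types
$D,E$;
\item[(iii)] exactly one, with real coefficients, in types
$\widetilde D,\widetilde E$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:linear}, we need only take $v$ to be the
Perron eigenvector and count the pairs $(t,b)$.

Suppose $G$ is a path. Take an edge $xy$ with $x$ a leaf, and scale $v$
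so that $v_x=1$ and $v_y=\lambda$. Each real value of $t_{xy}$ extends
to a unique splitting, and \eqref{eq:quad} is the circle
\[
 \bigl|(2+\lambda)(t_{xy}+\imath b)-(1+\lambda)\bigr|=1.
\]

Suppose instead that $G$ has a branching vertex $c$. A splitting equals
$v_c/2$ on the edges at $c$, so by \eqref{eq:split} there is at most
one. On such an edge, \eqref{eq:quad} reads
\begin{equation}\label{eq:b}
 (2+\lambda)b^2=(2-\lambda)\,v_c^2/4.
\end{equation}
This has no real solution if $\lambda>2$, only $b=0$ if $\lambda=2$,
and two opposite solutions if $\lambda<2$. By Lemma~\ref{lem:smith}, it
remains to give a splitting on each listed tree. If $c$ is the only
branching vertex, start with $v_c/2$ and use \eqref{eq:split} along
each arm. Otherwise $G=\widetilde D_n$, where $v=2$ away from the
leaves, and $t\equiv1$ is a splitting.
\end{proof}

\subsection{Explicit metrics and connections}\label{sec:expl}

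A finite type with Coxeter number $h$ has $\lambda=2\cos(\pi/h)$, see
\cite[Section 1.4]{GHJ}. Thus $\lambda=q+q^{-1}$, with
$q=e^{\imath\pi/h}$ in finite type and $q=1$ in affine type. Put
$(m)_q=q^{m-1}+q^{m-3}+\cdots+q^{1-m}$.

On $\widetilde D_n$, the solution $t\equiv1$, $b=0$ gives $u_{xy}=0$ if
$x$ is a leaf and $u_{xy}=1$ otherwise. On the other trees of
Theorem~\ref{thm:main}, let $c$ be the branching vertex, or any vertex
in type $A$. Let $t$ be the splitting with value $v_c/2$ on the edges
at $c$, and normalise $v_c=\eps_c=1$. On an arm
$c=x_0,x_1,\ldots,x_\ell$, solving the eigenvector equation from the
leaf inwards and \eqref{eq:split} from $c$ outwards gives
\[
 v_{x_j}=\frac{(\ell+1-j)_q}{(\ell+1)_q},\qquad
 \frac{g_{x_{j+1}x_j}}{g_{x_jx_{j+1}}}=\frac{(\ell+1-j)_q}{(\ell-j)_q},
 \qquad
 t_{x_jx_{j+1}}=(-1)^j\Bigl(\frac12+\sum_{i=1}^j(-1)^iv_{x_i}\Bigr).
\]
Equation \eqref{eq:b} gives $b=\mp\frac12\tan\frac{\pi}{2h}$ in finite
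type and $b=0$ in affine type. With \eqref{eq:sub} and
\eqref{eq:sigma}, this specifies every coefficient of the connection.
In particular $u_{cy}=q^{\pm1}$ for all $y\in N(c)$, which is the
condition defining the connections of \cite[Theorem 3.6]{Ma:tre}.
Taking $c$ to be a middle vertex of a path therefore recovers the
distinguished conjugate pair in type $A$.

\begin{remark}
As an example, scale $v$ on $\widetilde E_6$ to be $3,2,1$ along each
arm. Then $t=\frac32,\frac12$ and $b=0$. On the arrows
$x_0x_1,\,x_1x_0,\,x_1x_2,\,x_2x_1$ we get $u=1,\frac13,3,1$, so the
coefficients of $P_x$ in \eqref{eq:sigma} are
$\frac23,\frac12,\frac32,2$. These agree with
\cite[Section 6.3]{Ma:tre}.
\end{remark}

\subsection{Metrics with negative ratios}

The proof of Proposition~\ref{prop:linear} used positivity only to
exclude $u_{xy}=-1$ and to identify the eigenvector $v$ as the Perron
one. It therefore also decides existence for metrics of arbitrary
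signs.

\begin{corollary}\label{cor:signed}
Let $G$ have a branching vertex and let $g$ be any metric, with $v$ as
in \eqref{eq:v}. Then $g$ has a QLC if and only if $v$ is an adjacency
eigenvector, with eigenvalue $\lambda$ say, and one of the following
holds:
\begin{enumerate}
\item[(i)] $\lambda=-2$;
\item[(ii)] $-2<\lambda\le2$, and every path $x_0,\ldots,x_m$ joining
two distinct branching vertices, with all interior vertices of degree
two, satisfies
\[
 \tfrac12v_{x_0}+\sum_{i=1}^{m-1}(-1)^iv_{x_i}
 +\tfrac12(-1)^mv_{x_m}=0.
\]
\end{enumerate}
There are then exactly two QLCs, complex conjugate to each other, if
$|\lambda|<2$, and exactly one, which is real, if $|\lambda|=2$.
\end{corollary}

\begin{proof}
If one $u_{xy}$ equals $-1$, then \eqref{eq:u1} and \eqref{eq:u2} force
$u\equiv-1$. By \eqref{eq:u3}, this is a solution exactly when all
$\lambda_x=-2$. By the proof of Proposition~\ref{prop:linear}, all
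other solutions require $\lambda_x$ to be a constant $\lambda$ and
correspond to a splitting together with a real root of \eqref{eq:b}.
There are two such roots if $|\lambda|<2$, one if $\lambda=2$, and none
otherwise. A splitting is unique if it exists. It exists exactly when,
along each path in (ii), the value $v_{x_0}/2$ on the first edge is
carried by \eqref{eq:split} to $v_{x_m}/2$ on the last. This is the
displayed condition.
\end{proof}

\end{document}
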